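\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dec}{{\cal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Adjacency Sketches Against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adjacency sketch gives the vertices of a graph short random labels from which adjacency can be decided with small error. Naor and Pekel introduced sketches that withstand an adversary who reads labels adaptively and then tries to name two unread, non-adjacent vertices that are decoded as an edge. For maximal degree $d$ and probability of forgery $\eps$ they showed that about $2d\log(1/\eps)$ bits suffice and that $\Omega((1-\eps)^4d)$ bits are necessary.

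We determine the optimal label size up to an absolute additive constant, for every $d\ge1$ and every $\eps\in(0,1)$. It is
\[
(d+1)\log(1/\eps)+\log\bigl(d+(1-\eps)d^2\bigr)\pm O(1).
\]
The term $(d+1)\log(1/\eps)$ is a lower bound for every individual graph with enough well-separated vertices of degree $d$, including trees. We also give a polynomial time scheme with labels of $(d+1)\lceil\log(1/\eps)\rceil+O(\log d)$ bits.
\end{abstract}

\section{Introduction}

A labeling scheme stores a graph at its vertices: each vertex gets a label, and a decoder decides from two labels whether the vertices are adjacent. Deterministic schemes go back to Kannan, Naor and Rudich~\cite{KNR}, and their labels typically grow with the number of vertices. With random labels and a small probability of error the size can often be made constant; see Fraigniaud and Korman~\cite{FK} and Harms, Wild and Zamaraev~\cite{HWZ}. Such randomized schemes are called adjacency sketches.

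The usual guarantee for a sketch concerns a pair of vertices fixed before the labels are drawn. Naor and Pekel~\cite{NP} asked what happens when the pair is picked by an adversary who has already seen other labels. They showed that the label size is then governed by the degree. Graphs of maximal degree $d$ have a scheme with probability of forgery $\eps$ and labels of $2d\log(4/\eps)+O(\log d)$ bits. Conversely, a graph with many vertices of degree $d$ needs $(1-\eps)^4d/34560$ bits. The lower bound stays bounded as $\eps\to0$, and only for $d=1$ did they obtain matching bounds, of $2\log(1/\eps)\pm O(1)$ bits. They asked for a tight bound for general $d$, for the exact cost of adaptivity, and whether trees allow a better constant. We know of no later improvement on their bounds.

We answer these three questions. Each neighbor costs $\log(1/\eps)$ bits, half of what the known construction pays, and trees are no cheaper in the leading term. We also find the second order term, which leaves only a bounded number of bits undetermined.

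\subsection{Definitions and Notations}

We write $[m]=\{1,\dots,m\}$. Logarithms are binary unless written $\ln$, and $O(\log d)$ stands for $O(\log(d+1))$. Graphs are finite and simple. The following is the model of~\cite{NP}, stated in terms of the number of labels.

\begin{definition}\label{def:game}
A \emph{scheme with $m$ labels} for a family of graphs consists of a decoder $\dec\colon[m]^2\to\{0,1\}$ and, for each graph $G$ in the family, a random labeling $\ell\colon V(G)\to[m]$ such that $\dec(\ell(x),\ell(y))=1$ whenever $x,y$ are adjacent. Its label size is $\lceil\log m\rceil$.

A computationally unbounded adversary picks $G$, after which $\ell$ is drawn. The adversary adaptively queries labels of vertices and finally outputs two distinct vertices $x,y$ that it has not queried. It wins if they are non-adjacent and $\dec(\ell(x),\ell(y))=1$. The scheme has \emph{probability of forgery} $\eps$ if no adversary wins with probability greater than $\eps$.
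\end{definition}

Let $M(d,\eps)$ be the least $m$ such that, for every $n$, the $n$-vertex graphs of maximal degree at most $d$ have a scheme with $m$ labels and probability of forgery $\eps$. Throughout,
\[
\kappa=(d+1)(1-\eps),\qquad \Lambda(d,\eps)=d\cdot\max\{1,\kappa\}\cdot\eps^{-(d+1)}.
\]

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every $d\ge1$ and every $\eps\in(0,1)$,
\[
\tfrac14\,\Lambda(d,\eps)\le M(d,\eps)\le 960\,\Lambda(d,\eps).
\]
Hence the optimal label size is $(d+1)\log(1/\eps)+\log(d+(1-\eps)d^2)\pm O(1)$, where the constant is absolute.
\end{theorem}

For $\eps\le1/2$ this is $(d+1)\log(1/\eps)+2\log d\pm O(1)$. For $\eps\ge1-1/(d+1)$ it is $\log d\pm O(1)$, so the coloring scheme of~\cite[Section 3.1]{NP} has optimal size.

\paragraph{Upper Bound:}
The scheme behind Theorem~\ref{thm:main} (Section~\ref{sec:random}) uses one decoder for all $n$, but we do not know how to run it in polynomial time. The scheme of~\cite{NP} is efficient, and we can halve its leading term without losing this property (Section~\ref{sec:efficient}).

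\begin{theorem}\label{thm:efficient}
For all integers $d,r\ge1$, graphs of maximal degree at most $d$ have a scheme with probability of forgery $2^{-r}$ and labels of $(d+1)r+O(\log d)$ bits. Given a public table of $\mathrm{poly}(d)$ bits that depends only on $d$, encoding takes time $n\cdot\mathrm{poly}(d,r)$ and decoding takes time $\mathrm{poly}(d,r)$. A uniformly random table is suitable for all graphs with probability at least $1-e^{-d}$.
\end{theorem}

\paragraph{Lower Bound:}
The lower bound in Theorem~\ref{thm:main} holds for a disjoint union of many copies of $K_{d,d}$, even if the decoder is designed for that graph. For other graphs we lose at most $\log d+O(1)$ bits (Section~\ref{sec:lower}).

\begin{theorem}\label{thm:specific}
For every $d\ge1$ and $\eps\in(0,1)$ there is an $N$ with the following property. Let $G$ contain $N$ vertices of degree at least $d$ at pairwise distance at least $3$. If the single graph $G$ has a scheme with $m$ labels and probability of forgery $\eps$, then
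\[
m\ge\max\{1,\kappa/2\}\cdot\eps^{-(d+1)}\qquad\text{and}\qquad m\ge d+1 .
\]
\end{theorem}

The hypothesis holds for every graph of maximal degree $d$ with $(d^2+1)N$ vertices of degree $d$. For $\eps\le1/2$, the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:specific} hold up to an additive constant in the label size already for graphs of size $(1/\eps)^{O(d^2)}$ (Remark~\ref{rem:size}). For constant $\eps$ this is the same threshold $2^{O(d^2)}$ as in~\cite[Section 5]{NP}. In Section~\ref{sec:two} we also strengthen the lower bound for two-sided error.

\subsection{A Discussion of the Techniques}

Our optimal scheme labels $G$ by a uniformly random homomorphism into a fixed random graph. Random graphs are well known hosts for deterministic labeling; see Alon~\cite{Alon} and, for bounded degree, Rotbart~\cite{Rot}. Here the host has a size independent of $n$, and the property we need is that any two common neighborhoods span few edges.

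The efficient scheme keeps the outline of~\cite{NP}: a distance-$2$ coloring, and a linear retrieval structure in the style of Dietzfelbinger and Pagh~\cite{DP}. The saving comes from using one secret per vertex for all of its edges, protected by a fresh mask on each edge. This is how Wegman and Carter~\cite{WC} reuse an authentication key.

For the lower bound we follow~\cite{NP}, who build on Naor and Rothblum~\cite{NR}, in viewing the label of a vertex as a secret that its neighbors gradually leak. The exponent $d+1$ is the one known for a key that authenticates $d$ messages; see Gilbert, MacWilliams and Sloane~\cite{GMS}, F{\aa}k~\cite{Fak}, Rosenbaum~\cite{Ros} and Maurer~\cite{Mau}. Lemma~\ref{lem:count} is a pointwise form of their information argument. That argument does not apply directly, since our adversary cannot produce labels and the labels of distant vertices may be correlated. We overcome this with an attack that searches the graph for repetitions of labels it has already seen.

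The factor $d^2$ has the following informal explanation. Suppose that the label of $x$, given its neighbors, is spread over $k$ values. The adversary looks for a vertex $y$ whose $d$ neighbors carry $d$ of these values. The label of $y$ must accept all of them, which raises the probability of forgery by about $d/k$. Compensating for this multiplies the number of labels by about $\exp(d^2/(\eps k))$, so the best choice is $k\approx d^2/\eps$.

\section{An Optimal Scheme from a Random Graph}\label{sec:random}

Both of our constructions are analyzed through the following observation.

\begin{lemma}\label{lem:local}
Suppose that for all distinct non-adjacent $x,y$, conditioned on any values of the labels of all other vertices, $\dec(\ell(x),\ell(y))=1$ holds with probability at most $\eps$. Then the probability of forgery is at most $\eps$.
\end{lemma}

\begin{proof}
Fix the coins of the adversary. When it outputs $(x,y)$ it has queried neither vertex, so the event that it outputs $(x,y)$ is determined by the other labels. Conditioned on this event it wins with probability at most $\eps$. Now sum over the pairs.
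\end{proof}

Let $H$ be a graph on $[m]$. For $A\subseteq[m]$ let $\Gamma(A)$ be the set of vertices adjacent to all of $A$, with $\Gamma(\emptyset)=[m]$. Let $e(X,Y)$ count the ordered pairs in $X\times Y$ that are edges of $H$.

\begin{lemma}\label{lem:host}
If $\kappa\ge1$, there is a graph $H$ on at most $240\Lambda(d,\eps)$ vertices such that all sets $A,B$ of size at most $d$ satisfy
\[
\Gamma(A)\ne\emptyset\qquad\text{and}\qquad e(\Gamma(A),\Gamma(B))\le\eps\,|\Gamma(A)|\,|\Gamma(B)|.
\]
\end{lemma}

\begin{proof}
Put
\[
\alpha=1-\eps,\quad \Delta=\frac{\eps}{d+1},\quad p=\eps-\Delta,\quad k=\frac{40d\kappa}{\eps},\quad m=\lfloor 6k\eps^{-d}\rfloor=\lfloor240\Lambda\rfloor .
\]
Since $\kappa\ge1$ we have $\Delta\le\eps\alpha$ and $k\ge40d$. Let $H$ contain each possible edge on $[m]$ independently with probability $p$.

There are at most $(em/d)^d$ sets of size at most $d$. Using $1+\ln\kappa\le\kappa$ and $\ln(1/\eps)\le\alpha/\eps$,
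\[
\ln\frac{em}{d}\le\ln240+1+\ln\kappa+(d+1)\ln\frac1\eps\le\ln 240+\kappa+\frac{\kappa}{\eps}\le\frac{8\kappa}{\eps}.
\]
So the number of such sets is at most $e^{k/5}$.

\emph{Common neighborhoods are large.} For $|A|\le d$, the size of $\Gamma(A)$ is binomial with mean at least $(m-d)p^d$. As $p^d\ge\eps^d/e$, this mean is at least $(6k-d-1)/e\ge2k$. By the Chernoff bound, $\PP[|\Gamma(A)|<k]\le e^{-k/4}$.

\emph{They span few edges.} Fix $A,B$ and expose all pairs that meet $A\cup B$. This determines $X=\Gamma(A)$ and $Y=\Gamma(B)$. Suppose that both have size at least $k$. The sets $X'=X\setminus B$ and $Y'=Y\setminus A$ avoid $A\cup B$, so no pair between them has been exposed. Moreover,
\[
w:=|X'||Y'|\ge(1-2d/k)\,|X||Y|\ge0.95k^2 .
\]
The count $e(X',Y')$ is a sum of independent Bernoulli$(p)$ variables with coefficients in $\{1,2\}$, and the coefficients add up to at most $w$. Its mean is at most $pw$ and its variance is at most $2wp(1-p)\le4w\eps\alpha$. By Bernstein's inequality it exceeds $(p+\Delta/2)w$ with probability at most
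\[
\exp\left(-\frac{(w\Delta/2)^2}{8w\eps\alpha+2w\Delta/3}\right)
\le\exp\left(-\frac{w\Delta^2}{36\eps\alpha}\right)
=\exp\left(-\frac{w\eps}{36(d+1)\kappa}\right)\le e^{-k/2}.
\]
The last step uses $k\eps/((d+1)\kappa)\ge20$. If this does not happen, the number of pairs in $X\times Y$ that are not edges is at least
\[
(\alpha+\Delta/2)\,w\ge(\alpha+\Delta/2)(1-2d/k)\,|X||Y|\ge\alpha|X||Y|,
\]
because $(\alpha+\Delta/2)\cdot2d/k\le4\alpha d/k=\Delta/10$.

By the union bound, $H$ fails with probability at most $e^{k/5-k/4}+e^{2k/5-k/2}\le e^{-2}+e^{-4}<1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Assume first that $\kappa\ge1$, and take $H$ from Lemma~\ref{lem:host}. The labels are the vertices of $H$, and the decoder accepts the edges of $H$. A graph $G$ of maximal degree at most $d$ has a homomorphism into $H$: map the vertices one at a time, using $\Gamma(A)\neq\emptyset$. Let $\ell$ be a uniformly random homomorphism from $G$ to $H$.

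Let $x,y$ be non-adjacent, and condition on all other labels. Let $A$ and $B$ be the sets of labels on the neighbors of $x$ and of $y$. Then $(\ell(x),\ell(y))$ is uniform on $\Gamma(A)\times\Gamma(B)$, so it is accepted with probability at most $\eps$. Lemma~\ref{lem:local} gives $M(d,\eps)\le240\Lambda(d,\eps)$.

If $\kappa<1$, use the scheme for $\eps_0=d/(d+1)<\eps$. It has at most $240\,d\,(1+1/d)^{d+1}\le960d\le960\Lambda(d,\eps)$ labels.
\end{proof}

\section{An Efficient Scheme}\label{sec:efficient}

The algebraic part of the construction has probability of forgery slightly above $2^{-r}$. We remove the excess with the sequential coloring of~\cite[Section 3.1]{NP}, whose analysis we include for completeness.

\begin{lemma}[\cite{NP}]\label{lem:color}
Color the vertices of a graph of maximal degree at most $d$ in a fixed order, giving $z$ a color $\chi_z\in[3d]$ chosen uniformly among those absent from its earlier neighbors. For non-adjacent $x,y$, conditioned on all other colors, $\PP[\chi_x=\chi_y]\ge1/(25d)$.
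\end{lemma}

\begin{proof}
A proper coloring has probability $\prod_z1/n_z$, where $n_z\ge2d$ is the number of colors available to $z$. Given the other colors, $(\chi_x,\chi_y)$ ranges over a product $S_x\times S_y$ with $|S_x|,|S_y|\ge2d$, and so $|S_x\cap S_y|\ge d$. Recoloring one vertex changes at most $d$ of the numbers $n_z$, each by at most one. It therefore changes the probability by a factor of at most $(1+\frac1{2d})^d\le\sqrt e$. Hence each of the at most $9d^2$ pairs has conditional probability at least $1/(9ed^2)$, and $9e<25$.
\end{proof}

\paragraph{The Public Table:}
We need maps $\phi_1,\dots,\phi_R\colon[d^2+1]\to\FF_2^d$ such that every $d$ distinct elements are sent to linearly independent vectors by at least one of the maps. A random map works for a given set with probability $\prod_{i=1}^d(1-2^{-i})>1/4$. So $R=\lceil4d\ln(d^2+1)\rceil+4d$ random maps fail with probability at most $(d^2+1)^de^{-R/4}\le e^{-d}$.

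\paragraph{The Labels:}
Let $Q=2^{r+\lceil\log(25d)\rceil}$, and fix a surjective $\FF_2$-linear map $\pi\colon\FF_Q\to\FF_2^r$. The encoder proceeds as follows.
\begin{enumerate}
\item It greedily computes colors $c_x\in[d^2+1]$ that differ on vertices at distance at most $2$. For each $x$ it finds the first index $\sigma_x$ for which the vectors $\phi_{\sigma_x}(c_z)$, over the neighbors $z$ of $x$, are independent. This step is deterministic.
\item It draws independent uniform secrets $\xi_x\in\FF_Q$. For each edge $xz$ it draws two shares $b_{xz},b_{zx}\in\FF_2^r$, uniformly subject to $b_{xz}+b_{zx}=\pi(\xi_x\xi_z)$.
\item It computes the linear map $T_x\colon\FF_2^d\to\FF_2^r$ that satisfies $T_x\phi_{\sigma_x}(c_z)=b_{xz}$ for all neighbors $z$ and vanishes on a fixed complement of the span of these vectors.
\item Independently, it draws the coloring $\chi$ of Lemma~\ref{lem:color}.
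\end{enumerate}
The label of $x$ is $(c_x,\sigma_x,\chi_x,\xi_x,T_x)$. The decoder accepts the labels of $x$ and $y$ if $\chi_x\ne\chi_y$ and
\begin{equation}\label{eq:test}
T_x\phi_{\sigma_x}(c_y)+T_y\phi_{\sigma_y}(c_x)=\pi(\xi_x\xi_y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Edges are always accepted. The map $T_x$ takes $dr$ bits, $\xi_x$ takes $r+O(\log d)$ bits, and the rest takes $O(\log d)$ bits. The running times follow from Gaussian elimination.

Let $x,y$ be non-adjacent. Condition on $\xi_z$, $\chi_z$ and all shares $b_{zw}$, for every $z\notin\{x,y\}$. These values determine all the other labels. On each edge at $x$ or $y$ exactly one share has been revealed, and a single share is uniform whatever the secrets are. So $(\xi_x,\xi_y)$ is still uniform on $\FF_Q^2$, and it is independent of $(\chi_x,\chi_y)$.

By linearity there is a set $S$ of neighbors of $x$, determined in the first step, such that
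\[
T_x\phi_{\sigma_x}(c_y)=\sum_{z\in S}b_{xz}=\pi\Bigl(\xi_x\sum_{z\in S}\xi_z\Bigr)+\sum_{z\in S}b_{zx}.
\]
The same holds for $y$. Thus~\eqref{eq:test} is equivalent to
$\pi\bigl((\xi_x+\lambda)(\xi_y+\lambda')\bigr)=\gamma$
for some $\lambda,\lambda',\gamma$ fixed by the conditioning. Unless $\xi_x=\lambda$, the product is uniform in $\FF_Q$. So~\eqref{eq:test} holds with probability at most $2^{-r}+1/Q$. By Lemma~\ref{lem:color}, the pair is accepted with probability at most
\[
2^{-r}\Bigl(1+\frac1{25d}\Bigr)\Bigl(1-\frac1{25d}\Bigr)\le2^{-r},
\]
and Lemma~\ref{lem:local} applies.
\end{proof}

\section{Size Lower Bound by Replaying Labels}\label{sec:lower}

An \emph{$(a,d)$-block} in $G$ is a pair of disjoint vertex sets, a left side of size $a$ and a right side of size $d$, with all edges between them present. Blocks are \emph{separated} if they are vertex disjoint and no left vertex of one is adjacent to a right vertex of another. Disjoint copies of $K_{d,d}$ are separated $(d,d)$-blocks. Vertices of degree at least $d$ at pairwise distance at least $3$ give separated $(1,d)$-blocks. We prove both lower bounds through the following statement, in which $g(x)=6x^2/(3x+8)$.

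\begin{theorem}\label{thm:blocks}
Let $G$ have a scheme with $m$ labels and probability of forgery $\eps$. Let $\delta>0$ satisfy $\eta:=\eps+\delta<1$, and suppose that $G$ contains at least $36m^{2(a+d-1)}/\delta^3$ separated $(a,d)$-blocks. Then
\[
m\ge\lceil a/2\rceil\cdot g\bigl((d+1)(1-\eta)\bigr)\cdot\eta^{-(d+1)} .
\]
If $a=1$, then also $m\ge\eta^{-(d+1)}$.
\end{theorem}

\subsection{The Adversarial Strategy}

We first dispose of correlations between blocks. Fix $N$ separated blocks and a labeling $\ell$. Pick a uniformly random block, list its left side in uniformly random order, and list its right side in a fixed order. Let $P_\ell$ be the distribution of the resulting labels
\[
(U,Z)=(U_1,\dots,U_a,\;Z_1,\dots,Z_d).
\]
It is invariant under permutations of $U$, and $\dec(U_k,Z_i)=1$ for all $k,i$.

An \emph{ideal adversary} draws independent samples from such a distribution $P$, which it does not know. It sees a coordinate of a sample only when it chooses to open it. It finally names an unopened left coordinate of one sample and an unopened right coordinate of another sample, and it succeeds if the decoder accepts these two labels.

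\begin{lemma}\label{lem:ideal}
Suppose that an ideal adversary draws at most $S$ samples in expectation, for every $P$, and that $N\ge4S^2/\delta^3$ with $0<\delta<1$. Then there is an adversary in the game of Definition~\ref{def:game} that, for every fixed $\ell$, wins with probability at least the ideal success probability on $P_\ell$ minus $\delta$.
\end{lemma}

\begin{proof}
Simulate each sample by a random block with a random order of its left side, and open a coordinate by querying the vertex. Give up if more than $2S/\delta$ samples are requested or if a block is drawn twice. (On giving up, output any two vertices of an untouched block.) The first event has probability at most $\delta/2$ by Markov's inequality. The second has probability at most $(2S/\delta)^2/(2N)\le\delta/2$. Otherwise the two named vertices have not been queried, and they are non-adjacent because the blocks are separated.
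\end{proof}

Put $h=\lceil a/2\rceil$ and $j=a-h$, and write $F=(U_1,\dots,U_j)$ and $Z_{<i}=(Z_1,\dots,Z_{i-1})$. The \emph{replay adversary} is the following ideal adversary.
\begin{enumerate}
\item Draw a reference sample $(U,Z)$ and open all of it. Choose $i\in[d]$ uniformly.
\item Draw new samples, opening only the coordinates of $(F,Z)$, until one agrees with the reference there. Name its left coordinate $j+1$.
\item Draw new samples, opening only the coordinates of $(U,Z_{<i})$, until one agrees with the reference there. Name its right coordinate $i$.
\end{enumerate}
A pattern of probability $q$ appears in the reference with probability $q$ and then takes $1/q$ draws on average to find again. So the expected length of each search is at most the number of patterns, and we may take $S=3m^{a+d-1}$.

\subsection{Analysis of the Strategy}

Fix $P$ and let $(U,Z)\sim P$. For a label $w$ define the random variables
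\[
\mu(w)=\PP[U_{j+1}=w\mid F,Z],\qquad
t_i(w)=\PP[\dec(w,Z_i)=1\mid U,Z_{<i}],\qquad
\bar t(w)=\frac1d\sum_{i=1}^dt_i(w).
\]
Let $W$ be the label named in the second step. Given $(U,Z)$ it has distribution $\mu$, and it is independent of the third step. Hence the replay adversary succeeds with probability
\[
\omega=\EE[\bar t(W)].
\]
We write $w\in U$ or $w\in F$ when $w$ occurs in the tuple. Note that $\bar t(w)=1$ for all $w\in U$. So $\beta:=\PP[W\in U]$ satisfies $\beta\le\omega$. Also $\beta\ge\PP[W=U_{j+1}]=\EE[\mu(W)]>0$.

The first lemma says that if $W$ is hard to guess and rarely accepted, then there are many labels.

\begin{lemma}\label{lem:count}
Almost surely $\bar t(W)>0$, and for every event $E$ of positive probability,
\[
m\ge\frac{\PP[E]}{\EE[\mu(W)\mid E]\cdot\EE[\bar t(W)\mid E]^d}.
\]
\end{lemma}

\begin{proof}
Fix a label $w$, and use the convention $0/0=0$. Given $(U,Z_{<i})$, the ratio $\dec(w,Z_i)/t_i(w)$ has expectation at most $1$. Taking conditional expectations for $i=d,d-1,\dots,1$ gives
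\[
\EE\prod_{i=1}^d\frac{\dec(w,Z_i)}{t_i(w)}\le1 .
\]
If $\mu(w)>0$, then $w$ occurs as a left label together with $Z$. In that case $\dec(w,Z_i)=1$, and hence $t_i(w)>0$, for all $i$. Summing over $w$ and applying the AM--GM inequality,
\[
m\ge\EE\sum_{w:\,\mu(w)>0}\ \prod_{i=1}^d\frac1{t_i(w)}
=\EE\,\frac1{\mu(W)\prod_it_i(W)}
\ge\EE\,\frac1{\mu(W)\,\bar t(W)^d}.
\]
Restrict the last expectation to $E$ and apply Jensen's inequality. The function $(s,t)\mapsto s^{-1}t^{-d}$ is convex for $s,t>0$, since its logarithm is convex.
\end{proof}

The second lemma says that $W$ lands in $U$ at least $h$ times as often as it hits one given new label. This is not automatic, because the left labels may repeat. Matching the prefix $F$ in the second step is what handles the repetitions.

\begin{lemma}\label{lem:hit}
$\EE\bigl[\mu(W)\,\one_{W\notin U}\bigr]\le\beta/h$.
\end{lemma}

\begin{proof}
The left side is at most $\zeta:=\EE\sum_{w\notin F}\mu(w)^2$. Let $n_w$ be the number of occurrences of $w$ among the $h$ labels $U_{j+1},\dots,U_a$. Conditioned on $(F,Z)$ these labels are exchangeable, so $n_w$ has mean $h\mu(w)$. By the Cauchy--Schwarz inequality, with everything conditioned on $(F,Z)$,
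\[
h^2\mu(w)^2\le\PP[n_w\ge1]\cdot\EE[n_w^2]\le h\mu(w)\,\PP[n_w\ge1]+\EE[n_w(n_w-1)].
\]
Sum over $w\notin F$ and take expectations. As $W$ and $U$ are independent given $(F,Z)$,
\begin{equation}\label{eq:cs}
h^2\zeta\le h\,\PP[W\in U,\ W\notin F]+h(h-1)\rho,
\end{equation}
where $\rho=\PP[U_{j+1}=U_{j+2}\notin F]$ if $h\ge2$, and $\rho=0$ if $h=1$.

Suppose that $h\ge2$. For $k\le j$, let $E_k$ be the event that $U_{j+1}$ occurs in $F$ at position $k$ and nowhere else in $F$. Exchanging the positions $k$ and $j+2$ maps the event defining $\rho$ into $E_k$, so $\PP[E_k]\ge\rho$. The events $E_k$ are disjoint and $j\ge h-1$. Therefore
\[
(h-1)\rho\le\PP[U_{j+1}\in F]=\PP[W\in F].
\]
This also holds when $h=1$. Substituting in~\eqref{eq:cs} gives $h^2\zeta\le h\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Apply Lemma~\ref{lem:ideal} to the replay adversary. Averaging over the encoder, we find a labeling $\ell$ for which $P=P_\ell$ has $\omega\le\eta$. We work with this $P$.

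Taking $E$ to be the whole space in Lemma~\ref{lem:count}, and using $\EE[\mu(W)]\le\beta\le\omega$, gives $m\ge\eta^{-(d+1)}$.

For the main bound take $E=\{W\notin U\}$, which has probability $1-\beta>0$, and put $t=\EE[\bar t(W)\mid E]$. Then $\beta+(1-\beta)t=\omega\le\eta$. Hence $0<t<\eta$ and
\[
\beta\le\frac{\eta-t}{1-t},\qquad 1-\beta\ge\frac{1-\eta}{1-t}.
\]
Lemmas~\ref{lem:count} and~\ref{lem:hit} now give
\begin{equation}\label{eq:main}
m\ge\frac{h(1-\beta)^2}{\beta\,t^d}\ge\frac{h(1-\eta)^2}{(1-t)(\eta-t)\,t^d}.
\end{equation}
Write $t=\eta(1-x)$ with $0<x<1$, so that $1-t\le(1-\eta)+x$. The functions $x(1-x)^d$ and $x^2(1-x)^d$ are maximized at $x=1/(d+1)$ and $x=2/(d+2)$ respectively. Since $(1+1/d)^d\ge2$ and $(1+2/d)^d\ge3$, this gives
\[
x(1-x)^d\le\frac1{2(d+1)},\qquad x^2(1-x)^d\le\frac4{3(d+1)^2}.
\]
With $\kappa'=(d+1)(1-\eta)$ we conclude that
\[
\frac{(1-t)(\eta-t)\,t^d}{(1-\eta)^2}\le\eta^{d+1}\left(\frac1{2\kappa'}+\frac4{3\kappa'^2}\right)=\frac{\eta^{d+1}}{g(\kappa')}. \qedhere
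\]
\end{proof}

\subsection{Probability of Forgery Close to One}

Theorem~\ref{thm:blocks} is weak when $\kappa$ is small. In that range we use an adversary that steers towards informative labels.

\begin{lemma}\label{lem:few}
For every $d\ge1$ and $\eps<1$ there is an $N$ such that any scheme with probability of forgery $\eps$, for a graph with $N$ separated $(1,d)$-blocks, has at least $d+1$ labels.
\end{lemma}

\begin{proof}
Suppose that $m\le d$, and fix an integer $T$ and $\delta>0$ with $d/T+\delta<1-\eps$. For a sequence $z=(z_1,\dots,z_i)$, let $C(z)$ be the set of labels $w$ with $\dec(w,z_k)=1$ for all $k\le i$. It contains the left label of every sample whose right side begins with $z$.

An ideal adversary starts with the empty sequence $z$ and works in stages. In stage $i$, when $z$ has length $i$, it draws samples until $T$ of them begin with $z$, and opens $Z_{i+1}$ in these. If some value found satisfies $C(z,Z_{i+1})\ne C(z)$, it appends the first such value to $z$ and moves to the next stage. Otherwise it finds two new samples that begin with $z$, and names the left label of the first and $Z_{i+1}$ of the second. Since $1\le|C(z)|\le m-i$, only stages $i\le d-1$ occur.

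Let $q$ be the probability that $Z_{i+1}$ shrinks $C(z)$, given the prefix $z$. A label that does not shrink $C(z)$ accepts all of $C(z)$. So the adversary stops in this stage and fails with probability at most $q(1-q)^T\le1/T$. In total it fails with probability at most $d/T$.

By induction on $i$, a given $z$ of length $i$ is reached with probability at most $T^iP(z)$, where $P(z)$ is the probability of the prefix $z$. That stage costs at most $(T+2)/P(z)$ samples in expectation. The expected total is thus at most $(T+2)\sum_{i<d}(Td)^i$, whatever $P$ is. For large $N$, Lemma~\ref{lem:ideal} gives an adversary that wins with probability at least $1-d/T-\delta>\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specific} and of the lower bound in Theorem~\ref{thm:main}]
Let $B(\eta)$ be either of the bounds in Theorem~\ref{thm:blocks}, and let $m_0$ be the largest integer smaller than $B(\eps)$. By continuity there is a $\delta>0$ with $B(\eps+\delta)>m_0$. Then $36m_0^{2(a+d-1)}/\delta^3$ separated blocks exclude every $m\le m_0$. So with sufficiently many blocks, $m\ge B(\eps)$. Note also that $g(\kappa)\ge6\kappa/11$ for $\kappa\ge1$.

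Taking $a=1$ and adding Lemma~\ref{lem:few} proves Theorem~\ref{thm:specific}.

For Theorem~\ref{thm:main}, let $G$ consist of many copies of $K_{d,d}$ and take $a=d$. If $\kappa\ge1$, then $m\ge\frac d2\cdot\frac6{11}\kappa\,\eps^{-(d+1)}\ge\Lambda/4$. If $\kappa<1$, then $\eps^{-(d+1)}\le(1+1/d)^{d+1}\le4$, and Lemma~\ref{lem:few} gives $m>d\ge\Lambda/4$.
\end{proof}

\begin{remark}\label{rem:size}
For $\eps\le1/2$ take $\delta=\eps/(d+1)$ in Theorem~\ref{thm:blocks}. Then $\eta\le3/4$ and $\eta^{-(d+1)}\ge\eps^{-(d+1)}/e$, so the bounds on $m$ lose only a constant factor. The values of $m$ to be excluded are at most $(1/\eps)^{O(d)}$, so $(1/\eps)^{O(d^2)}$ blocks suffice.
\end{remark}

\begin{remark}
For $d=1$, inequality~\eqref{eq:main} gives $M(1,\eps)\ge4(1-\eps)^2/\eps^2$. The projective plane scheme of~\cite{NP} has $p^2+p+1$ labels and probability of forgery $2/(p+1)$, for any prime $p$. Hence $M(1,\eps)=(4+o(1))/\eps^2$ as $\eps\to0$, and that scheme is optimal even in its leading constant.
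\end{remark}

\subsection{Two-Sided Error}\label{sec:two}

Now allow the decoder to reject edges too, and let the adversary win whenever its pair is decoded incorrectly. For probability of forgery $1/2-\alpha$, the lower bound of~\cite{NP} is $\Omega(\alpha^4d)$ bits. The next theorem gives $\Omega(\alpha^2d)$ bits, and $(1-o(1))\,d\log(1/\eps)$ bits as $\eps\to0$.

\begin{theorem}
For every $d\geq 1$ and $0<\eps<1/2$ there is an $N$ such that, for a graph with $N$ separated $(1,d)$-blocks, every two-sided scheme with $m$ labels and probability of forgery $\eps$ satisfies
\[
\log m\ge d\,(1-2\eps)\log\frac{1-\eps}{\eps}.
\]
\end{theorem}

\begin{proof}
Let $(U,Z)\sim P_\ell$. Let $p_{\ell,i}$ be the probability that $(U_1,Z_i)$ is accepted. Let $q_{\ell,i}$ be the same probability when $U_1$ and $Z_i$ are resampled independently given $Z_{<i}$. Write $D(\cdot\|\cdot)$ for binary relative entropy. By the chain rule and data processing, as in~\cite{Mau},
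\[
\log m\ge\sum_{i=1}^dI(U_1;Z_i\mid Z_{<i})\ge\sum_{i=1}^dD(p_{\ell,i}\,\|\,q_{\ell,i}).
\]
Let $p$ and $q$ be the averages over the encoder and a uniform $i\in[d]$. By convexity, $\log m\ge d\cdot D(p\|q)$.

The adversary that outputs a random edge of a random block shows that $p\ge1-\eps$. Next consider the ideal adversary that picks $i$, draws a reference sample, finds two new samples with the same $Z_{<i}$, and names $U_1$ in one and $Z_i$ in the other. It draws at most $3m^d$ samples in expectation. Lemma~\ref{lem:ideal} does not use one-sidedness, so $q\le\eps+\delta$ for large $N$. Thus $\log m\ge d\cdot D(1-\eps\,\|\,\eps+\delta)$ for small $\delta$. As $m$ is an integer, we may remove $\delta$ as before, and $D(1-\eps\|\eps)=(1-2\eps)\log\frac{1-\eps}\eps$.
\end{proof}

\section{Discussion, Conclusions and Open Problems}

\paragraph{The Cost of Adaptivity:}
Without an adversary, one-sided sketches for maximal degree $d$ and error $\eps$ need only $(1+o(1))\frac d2\log(1/\eps)$ bits as $d\to\infty$ and $\eps\to0$~\cite[Appendix B]{NP}. The lower bound given there is $\frac d4\log(1/\eps)$. A small change in its counting argument closes this gap. Together with Theorem~\ref{thm:main}, this shows that adaptivity costs a factor of $2+o(1)$ in that limit.

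\begin{claim}
Suppose that for every $n$ the $n$-vertex graphs of maximal degree at most $d$ have a scheme with $m$ labels that accepts each fixed non-edge with probability at most $\eps$. Then $\log m\ge\frac d2\log(1/\eps)$.
\end{claim}

\begin{proof}
Let $n$ be even. Use $k=\lceil\log n/\log(1/\eps)\rceil$ independent copies of the scheme, and accept a pair when all copies do. Each non-edge is accepted with probability at most $1/n$, so every graph has a labeling in which at most $(d+1)n/2$ pairs are accepted, among them all its edges. One labeling serves in this way at most $2^{(d+1)n/2}$ graphs, and there are $m^{kn}$ labelings. On the other hand, unions of $d$ perfect matchings give at least $((n-1)!!)^d/d^{dn}$ distinct graphs on $[n]$. Hence $kn\log m\ge\frac{dn}2\log n-O_d(n)$. Let $n\to\infty$.
\end{proof}

\paragraph{Efficiency:}
The scheme of Theorem~\ref{thm:efficient} is within $O(\log d)$ bits of optimal when $1/\eps$ is a power of two. For other $\eps$, rounding may cost up to $d+1$ further bits. We do not know a polynomial time scheme that attains Theorem~\ref{thm:main}.

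\paragraph{Specific Graphs:}
For a large tree with many vertices of maximal degree $d$, and $\eps\le1/2$, the optimal size exceeds $(d+1)\log(1/\eps)$ by between $\log d-O(1)$ and $2\log d+O(1)$ bits. It would be interesting to know which graphs, besides unions of $K_{d,d}$, need the larger term. Our results also leave open the exact size when the number of vertices is below the threshold of Remark~\ref{rem:size}.

\end{document}
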